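\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\lambar}{\overline{\Lambda}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\dto}{\downarrow}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}
\newcommand{\tr}{{}^{*}\!}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{\bf Convergence of Trimmed L\'evy Processes along Sequences of Times at $0$}
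\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tr X_t$ be a L\'evy process $X_t$ with a fixed number of its largest positive and negative jumps, or of its largest jumps in modulus, removed. It is known that convergence in distribution of $(\tr X_t-a_t)/b_t$ as $t\dto0$ implies that of $(X_t-a_t)/b_t$. We prove this implication along every sequence $t_n\dto0$ with $t_n/t_{n+1}$ bounded, with no assumption on $X$ or on the constants. The limit may now be semistable. The growth condition is sharp: for every kind of light trimming, the implication fails along every sequence with $t_n/t_{n+1}\to\infty$. The reason is that two different compound Poisson laws can become equal after trimming.
\end{abstract}

\section{Introduction and Main Results}

Consider a real L\'evy process $(X_t)_{t\ge0}$ with canonical triplet $(\gamma,\sigma^2,\Pi)$. For $x>0$ write $\pibar^+(x)=\Pi((x,\infty))$, $\pibar^-(x)=\Pi((-\infty,-x))$ and $\pibar=\pibar^++\pibar^-$. Among the jumps made during $[0,t]$, let $\Delta X_t^{(i)}$ be the $i$th largest positive one, $\Delta X_t^{(j),-}$ the size of the $j$th largest negative one, and $\wt{\Delta X}_t^{(i)}$ the $i$th largest in modulus. A jump that does not exist is taken to be $0$. Ties are ordered uniformly at random, as in Buchmann, Fan and Maller \cite{BFM}. Asymmetrical trimming and modulus trimming give, respectively,
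\[
{}^{(r,s)}X_t=X_t-\sum_{i=1}^r\Delta X_t^{(i)}+\sum_{j=1}^s\Delta X_t^{(j),-}\quad(r,s\ge0),
\qquad
{}^{(r)}\wt X_t=X_t-\sum_{i=1}^r\wt{\Delta X}_t^{(i)}\quad(r\ge1).
\]
We fix one such \emph{scheme} and denote the trimmed process by $\tr X_t$. In a modulus scheme we put $s=r$. A scheme is \emph{nontrivial} if $r+s\ge1$.

For sums of i.i.d.\ variables, Maller \cite{Maller} and Mori \cite{Mori} showed that light trimming does not affect asymptotic normality. Kesten \cite{Kesten} then proved that the trimmed and untrimmed sums converge in distribution together, whatever the limit. Fan \cite{FanN,FanS} obtained the small time analogues. The main theorem of \cite{FanS} says that, if $\pibar^\pm(0+)=\infty$ and $b_t$ is nondecreasing, then $(\tr X_t-a_t)/b_t$ converges in distribution as $t\dto0$ if and only if $(X_t-a_t)/b_t$ does. The passage from the untrimmed to the trimmed process was given a functional form by Buchmann, Ipsen and Maller \cite{BIM}.

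In the converse theorems of Kesten and Fan, time runs through all its values. A non-normal limit is then stable, and the proofs proceed by establishing regular variation. Along sequences of times many more limits occur. Subsequential limits of lightly trimmed sums were studied by Mori \cite{Mori} and by Cs\"org\H{o}, Haeusler and Mason \cite{CHM}. The St.\ Petersburg game, where one has to pass to geometric subsequences, is treated by Berkes, Gy\"orfi and Kevei \cite{BGK}. For a strictly decreasing sequence $t_n\dto0$ and constants $a_n\in\R$, $b_n>0$, put
\[
S_n=\frac{X_{t_n}-a_n}{b_n},\qquad \tr S_n=\frac{\tr X_{t_n}-a_n}{b_n}.
\]
The strongest possible form of Fan's theorem would say that convergence of $\tr S_n$ always implies convergence of $S_n$. We show that this is true for sequences decreasing at most geometrically, and false for all sequences whose consecutive ratios diverge.

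Recall that a nondegenerate L\'evy process $Y$ is \emph{semistable} if $Y_c\eqdr\beta Y_1+a$ for some $c\ne1$, $\beta>0$ and $a\in\R$. It is \emph{stable} if such a relation holds for every $c>0$.

\begin{theorem}\label{T1}
Let $X$ be any L\'evy process, let $a_n\in\R$ and $b_n>0$ be arbitrary, and suppose that
\begin{equation}\label{ratio}
A:=\sup_n t_n/t_{n+1}<\infty .
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $\tr S_n$ converges in distribution, then $S_n\todr Y_1$ for a L\'evy process $Y$ which is degenerate, normal or semistable. If $t_n/t_{n+1}\to1$, then $Y$ is degenerate, normal or stable.
\item If $S_n\todr Y_1$ for a L\'evy process $Y$, then $\tr S_n\todr\tr Y_1$. In a modulus scheme we require here that the L\'evy measure of $Y$ has no pair of atoms $x,-x$.
\end{enumerate}
\end{theorem}

Part (ii) is routine and does not use \eqref{ratio}. Its proviso cannot be omitted (Remark \ref{ties}). Part (i) needs no such proviso.

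\begin{theorem}\label{T2}
For every nontrivial scheme there are compound Poisson processes $Y$ and $Y'$, with integer jumps and different L\'evy measures, such that $\tr Y_1\eqdr\tr Y_1'$. Both L\'evy measures can be taken to charge $1$ and $-1$.
\end{theorem}

\begin{theorem}\label{T3}
Fix a nontrivial scheme and any sequence $t_n\dto0$ with $t_n/t_{n+1}\to\infty$. There are a L\'evy process $X$, with $\Pi$ absolutely continuous and $\pibar^\pm(0+)=\infty$, and constants $b_n\dto0$, such that $\tr X_{t_n}/b_n$ has a nondegenerate limit distribution while $X_{t_n}/b_n$ has no limit distribution. No other centering and norming gives $X_{t_n}$ a nondegenerate limit.
\end{theorem}

Thus, if $t_n/t_{n+1}$ has a limit in $[1,\infty]$, convergence of $\tr S_n$ implies that of $S_n$ for all L\'evy processes if and only if this limit is finite. No bound on the ratios that tends to infinity, however slowly, can replace \eqref{ratio}.

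\begin{remark}
Theorem \ref{T1} contains the theorem of \cite{FanS}, without its assumptions on $\Pi$ and $b_t$. Indeed, any sequence tending to $0$ can be merged with $(1/n)$ to form a sequence whose ratios tend to $1$, and stable L\'evy measures have no atoms. We do not classify the sequences whose ratios are unbounded but do not diverge. Nor do we know whether the processes in Theorem \ref{T2} can be replaced by subordinators.
\end{remark}

As in \cite{Kesten,FanS}, the proof of Theorem \ref{T1} compares the tail of the trimmed variable with that of the first jump not deleted. Regular variation is replaced by an argument on the compact set of subsequential limits. Theorem \ref{T2} amounts to the failure of a unique factorisation property. A question of this kind, for the limits of intermediately trimmed sums, appears in Griffin and Pruitt \cite{GP}. For asymmetrical trimming we exchange zeros between two factors of a generating function, a device familiar from phase retrieval. For modulus trimming we use topological degree. Theorem \ref{T3} then follows by the block construction of Doeblin's universal laws \cite[XVII.9]{Feller}.

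\section{Preliminary Results}

Below, $Y$ is a L\'evy process with exponent $\Psi$ and L\'evy measure $\Lambda$, whose tails are $\lambar^\pm$ and $\lambar$. Let $q(u)=\inf\{x>0:\lambar(x)\le u\}$, and define $q^\pm$ from $\lambar^\pm$ in the same way. Convergence of monotone functions means convergence at the continuity points of the limit.

We use the standard criterion \cite[Theorem 15.14]{Kal}. A weak limit of infinitely divisible laws is infinitely divisible. Moreover, $Y^n_1\todr Y_1$ if and only if, at each continuity point $x$ of $\lambar$, the tails $\lambar_n^\pm(x)$ converge to $\lambar^\pm(x)$, and the mean and variance at time $1$ of $Y^n$ with its jumps of modulus $>x$ removed converge to the corresponding quantities for $Y$.

\subsection{Rankings and the representation of the trimmed process}

Jumps of nearly equal modulus may become tied in a limit, and their order has to be remembered. A \emph{ranking} of $\Lambda$ is a measurable family $(\kappa_u)_{u>0}$ of probability measures such that $\kappa_u$ is carried by $\{q(u),-q(u)\}$ and $\int_0^\infty\kappa_u\,\rmd u=\Lambda$ on $\R\setminus\{0\}$. The jumps of $Y$ during $[0,t]$ can be realised as the nonzero marks of a Poisson process of rate $t$ on $(0,\infty)$, in which a point at $u$ has a mark with law $\kappa_u$. Modulus trimming deletes the marks of the first $r$ points.

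Uniform ordering of ties corresponds to the \emph{standard} ranking, in which $\kappa_u$ depends on $u$ only through $q(u)$; this is the representation of \cite{BFM}. If $\Lambda$ has no pair of opposite atoms, the standard ranking is the only one up to null sets, because the sign of the mark is then forced on each interval where $q$ is constant. In a modulus scheme, each L\'evy process in Sections 2--5 is equipped with a ranking, and that of $X$ is standard. In an asymmetrical scheme rankings are ignored.

Let $\phi_u(\theta)=\int e^{\rmi\theta x}\kappa_u(\rmd x)$. Conditioning on the position $u$ of the $r$th point gives, in a modulus scheme,
\begin{equation}\label{cf}
Ee^{\rmi\theta\,\tr Y_1}=e^{\Psi(\theta)}\int_0^\infty\frac{u^{r-1}}{(r-1)!}\exp\Big(-\int_0^u\phi_v(\theta)\,\rmd v\Big)\rmd u .
\end{equation}
Here $\exp(\Psi-\int_0^u(\phi_v-1)\rmd v)$ is a characteristic function, so the integrand times $e^{\Psi}$ is bounded by a Gamma density. In an asymmetrical scheme $e^\Psi$ is multiplied by two such integrals, of orders $r$ and $s$, with $\phi_v(\theta)=e^{\pm\rmi\theta q^\pm(v)}$. An integral of order $0$ is read as $1$.

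In an asymmetrical scheme put $L_Y^\pm=\lambar^\pm$. In a modulus scheme define a measure $W$ on $\R\setminus\{0\}$ and functions $L_Y^\pm$ by
\[
W=\int_0^\infty\frac{u^r}{r!}\kappa_u\,\rmd u,\qquad
\frac{L_Y^+(x)^{r+1}}{(r+1)!}=W((x,\infty)),\qquad
\frac{L_Y^-(x)^{r+1}}{(r+1)!}=W((-\infty,-x)).
\]
Then $W$ and $\Lambda$ have the same null sets, and $(L_Y^+)^{r+1}+(L_Y^-)^{r+1}=\lambar^{r+1}$. In either scheme, $L_Y^\pm$ determine $\lambar$.

Write $Y^n\to Y$ if $Y_1^n\todr Y_1$ and, in a modulus scheme, $\rmd u\,\kappa^n_u(\rmd x)\to\rmd u\,\kappa_u(\rmd x)$ weakly on $(0,U)\times\R$ for every $U$. This convergence is metrisable. For $c,\beta>0$ and $a\in\R$, let $Y^{c,\beta,a}$ be the process $((Y_{ct}-at)/\beta)_{t\ge0}$ with the ranking $\kappa_{u/c}(\beta\,\cdot)$. It depends continuously on $(Y,c,\beta,a)$. Its trimmed value at time $1$ is $(\tr Y_c-a)/\beta$, and
\begin{equation}\label{scale}
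L^\pm_{Y^{c,\beta,a}}(x)=c\,L_Y^\pm(\beta x).
\end{equation}

\begin{lemma}\label{cont}
If $(Y_1^n)$ is tight, then $(Y^n)$ has a convergent subsequence. If $Y^n\to Y$, then $\tr Y_1^n\todr\tr Y_1$ and $L^\pm_{Y^n}\to L^\pm_Y$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $Y^n_1\todr Y_1$. Then $q_n\to q$ and $q_n^\pm\to q^\pm$ a.e. Hence the measures $\rmd u\,\kappa_u^n(\rmd x)$ are tight on each $(0,U)\times\R$, and they converge along a further subsequence. The limit has Lebesgue measure as its first marginal and is carried by $\{|x|=q(u)\}$. Only $u\le\sup_n\lambar_n(\veps)<\infty$ contribute to $\{|x|>\veps\}$. Therefore the limit is a ranking of $\Lambda$. The same observation shows that $Y^n\to Y$ implies $L^\pm_{Y^n}\to L_Y^\pm$. Convergence of the trimmed variables follows from \eqref{cf} by dominated convergence.
\end{proof}

\subsection{Tightness and normal limits}

The next two facts are known in closely related forms \cite{Mori,FanN}. We include proofs since we need them for arbitrary sequences of processes.

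\begin{lemma}\label{tight}
Let the $Y^n$ have standard rankings. If $(\tr Y_1^n)$ is tight, so is $(Y_1^n)$.
\end{lemma}

\begin{proof}
It suffices to show that the largest modulus of a jump in $[0,1]$ is tight. If it is not, then along a subsequence there are $x_n\to\infty$ with, say, $\delta_n:=\lambar_n^+(x_n)\ge\delta>0$. (For negative jumps replace $r$ by $s$ below.) Let $N_n$ be the number of jumps exceeding $x_n$. Add $j$ further independent jumps with law $\delta_n^{-1}\Lambda_n|_{(x_n,\infty)}$, and let $T_{n,j}$ be the resulting trimmed value. The enlarged configuration has density $N_n(N_n-1)\cdots(N_n-j+1)/\delta_n^j$ with respect to the original one. So
\[
P(|T_{n,j}|>M)\le \big(E(N_n/\delta_n)^{2j}\big)^{1/2}P(|\tr Y^n_1|>M)^{1/2}.
\]
The first factor is bounded in $n$, hence $(T_{n,j})_n$ is tight for each $j$. Suppose $r$ extra jumps are present and one more is added. Then either the new jump is retained, or it displaces a deleted jump of modulus greater than $x_n$. Thus $|T_{n,r+1}-T_{n,r}|>x_n$, a contradiction.
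\end{proof}

\begin{lemma}\label{normal}
If $\tr Y_1$ is normal or degenerate, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Suppose, say, that $\delta=\lambar^+(\veps)>0$. Let $N$ be the number of jumps exceeding $\veps$, and let $Z$ be $Y_1$ minus these jumps. At most $r$ positive jumps are deleted, so $\tr Y_1\ge Z+(N-r)\veps$. Choose $C$ with $P(Z\ge-C)\ge1/2$. By independence, $P(\tr Y_1\ge(k-r)\veps-C)\ge e^{-\delta}\delta^k/(2\,k!)$ for all $k$. This is incompatible with a normal or degenerate tail.
\end{proof}

\subsection{Tails of the trimmed process at small times}

If $Z$ is infinitely divisible with variance $v$ and L\'evy measure carried by $[-\veps,\veps]$, then $\log Ee^{\lambda(Z-EZ)}\le v\veps^{-2}(e^{|\lambda|\veps}-1-|\lambda|\veps)$. Markov's inequality gives Bennett's bound
\begin{equation}\label{ben}
P(|Z-EZ|>\eta)\le2\big(ev/(\veps\eta)\big)^{\eta/\veps}.
\end{equation}

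\begin{lemma}\label{small}
If $Y^k\to Y$ and $c_k\to0$, then at continuity points $x>0$ of the limits,
\[
\frac{P(\tr Y^k_{c_k}>x)}{c_k^{r+1}}\to\frac{L_Y^+(x)^{r+1}}{(r+1)!},\qquad
\frac{P(\tr Y^k_{c_k}<-x)}{c_k^{s+1}}\to\frac{L_Y^-(x)^{s+1}}{(s+1)!}.
\]
\end{lemma}

\begin{proof}
By symmetry we need only treat the first limit. Take $0<\eta<x/4$ and $\veps=\eta/(r+s+2)$, and call a jump large if its modulus exceeds $\veps$. Let $B_k$ be the trimmed sum of the large jumps of $Y^k$ in $[0,c_k]$, and let $Z_k$ be $Y^k_{c_k}$ minus all its large jumps. Then $|\tr Y^k_{c_k}-B_k-Z_k|\le(r+s)\veps\le\eta$. The mean and variance of $Z_k$ are $O(c_k)$, so $P(|Z_k|>2\eta)=O(c_k^{r+2})$ by \eqref{ben}.

Let $y>\veps$. The event $B_k>y$ requires at least $r+1$ large jumps, and the probability of $r+2$ or more is $O(c_k^{r+2})$. If there are exactly $r+1$, the event says that all of them exceed $y$ (asymmetrical scheme), or that the last in rank exceeds $y$ (modulus scheme). In both cases
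\[
P(B_k>y)=e^{-c_k\lambar_k(\veps)}\,\frac{c_k^{r+1}L^+_{Y^k}(y)^{r+1}}{(r+1)!}+O(c_k^{r+2}).
\]
Take $y=x\pm3\eta$, let $k\to\infty$ using Lemma \ref{cont}, and then let $\eta\dto0$.
\end{proof}

\section{Proof of Theorem \ref{T1}: Forward Direction}

In this section and the next two, $Y^n=X^{t_n,b_n,a_n}$, so that $Y_1^n=S_n$ and $\tr Y_1^n=\tr S_n$.

Suppose $S_n\todr Y_1$. Every subsequential limit of $(Y^n)$ is $Y$ with some ranking. Under the proviso in (ii), the ranking is either irrelevant or unique. Lemma \ref{cont} now gives $\tr S_n\todr\tr Y_1$. \qed

\begin{remark}\label{ties}
Take $\sigma=0$, $t_n=b_n=2^{-n}$ and $\Pi=\sum_{k\ge2}2^k(\delta_{(1+\veps_k)2^{-k}}+\delta_{-2^{-k}})$. Here $|\veps_k|=2^{-k}$, and the sign of $\veps_k$ alternates between blocks whose lengths tend to infinity. With suitable centering, $S_n$ converges. Along the midpoints of the blocks there are two limiting rankings: one places each jump $x>0$ before $-x$, and the other does the reverse. The first modulus trimmed value is pathwise at most the second, and strictly smaller with positive probability. So $\tr S_n$ does not converge.
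\end{remark}

\section{Proof of Theorem \ref{T1}: Converse Direction}

Assume \eqref{ratio}, and let $G$ be the limit law of $\tr S_n$. By Lemmas \ref{tight} and \ref{cont}, $(Y^n)$ is relatively compact. Its set $\KK$ of subsequential limits is compact, and $\tr Y_1$ has law $G$ for every $Y\in\KK$. We must show that the law of $Y_1$ is the same for all $Y\in\KK$.

If some member of $\KK$ has no jumps, then $G$ is normal or degenerate. By Lemma \ref{normal} no member has jumps, so $Y_1$ has law $G$ for all $Y\in\KK$, and we are done. We therefore assume that \emph{every member of $\KK$ has a nonzero L\'evy measure}. Then $G$ is nondegenerate, again by Lemma \ref{normal}.

Call $(c,\beta)$ a \emph{link from $Y$ to $Y'$} if $Y,Y'\in\KK$ and $Y'=Y^{c,\beta,a}$ for some $a$. In that case $(1/c,1/\beta)$ is a link from $Y'$ to $Y$.

\begin{lemma}\label{link}
For each $Y\in\KK$ and $c_0>0$ there is a link $(c,\beta)$ from $Y$ with $c_0\le c\le Ac_0$. If $t_n/t_{n+1}\to1$, one can take $c=c_0$.
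\end{lemma}

\begin{proof}
Let $Y^n\to Y$ along a subsequence. For large $n$ let $m=m(n)$ be the largest index with $t_m\ge c_0t_n$. Then $m\to\infty$ and $c_0\le t_m/t_n\le c_0t_m/t_{m+1}$. Along a further subsequence, $t_m/t_n\to c$ and $Y^m\to Y'\in\KK$. Now $Y^m=(Y^n)^{t_m/t_n,\,b_m/b_n,\,d_n}$ for some constants $d_n$. The variables $Y^n_{t_m/t_n}$ and $Y^m_1$ have the nondegenerate limits $Y_c$ and $Y'_1$. By the convergence of types theorem, $b_m/b_n\to\beta\in(0,\infty)$ and $d_n\to a\in\R$. Hence $Y'=Y^{c,\beta,a}$.
\end{proof}

For $x>0$ define
\[
\ell^+(x)=\big((r+1)!\,G((x,\infty))\big)^{1/(r+1)},\qquad
\ell^-(x)=\big((s+1)!\,G((-\infty,-x))\big)^{1/(s+1)}.
\]

\begin{lemma}\label{tail}
Let $(c_k,\beta_k)$ be a link from $Z^k$, where $Z^k\to Z$ and $c_k\to0$. Then $\beta_k\to0$ and $c_k^{-1}\ell^\pm(\cdot/\beta_k)\to L_Z^\pm$.
\end{lemma}

\begin{proof}
By the definition of a link, $\tr Z^k_{c_k}\eqdr\beta_k\xi+\alpha_k$, where $\xi$ has law $G$ and the $\alpha_k$ are constants. The left side tends to $0$ in probability by Lemma \ref{small}. Since $G$ is nondegenerate, $\beta_k\to0$ and $\alpha_k\to0$. Now apply Lemma \ref{small} and monotonicity to $P(\xi>x/\beta_k)=P(\tr Z^k_{c_k}>x+\alpha_k)$, and likewise to the lower tail.
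\end{proof}

\begin{lemma}\label{same}
The functions $L^\pm=L_Y^\pm$ do not depend on $Y\in\KK$. For every link $(c,\beta)$ they satisfy $cL^\pm(\beta x)=L^\pm(x)$, $x>0$.
\end{lemma}

\begin{proof}
Fix $Z\in\KK$ and links $(c_k,\beta_k)$ from $Z$ with $c_k\to0$. We claim that
\begin{equation}\label{claim}
c_k^{-1}L_Y^\pm(\cdot/\beta_k)\to L_Z^\pm\qquad\text{for every }Y\in\KK .
\end{equation}
By Lemma \ref{link} there are links $(C_k,B_k)$ from $Y$ to some $\wt Y^k$ with $1\le C_kc_k\le A$. It suffices to prove \eqref{claim} along subsequences on which $\wt Y^k\to\wt Y\in\KK$, $C_kc_k\to\tau\in[1,A]$ and $B_k\beta_k\to\lambda\in[0,\infty]$.

Put $\ell_k^\pm=c_k^{-1}\ell^\pm(\cdot/\beta_k)$. Apply Lemma \ref{tail} to the links from $Z$, and to the reversed links $(1/C_k,1/B_k)$ from $\wt Y^k$. This gives
\[
\ell_k^\pm\to L_Z^\pm,\qquad C_kc_k\,\ell_k^\pm(B_k\beta_k\,\cdot)=C_k\ell^\pm(B_k\,\cdot)\to L_{\wt Y}^\pm .
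\]
All these functions are nonincreasing, and both limits vanish at infinity. So $\lambda=\infty$ would force $L_{\wt Y}^\pm=0$, and $\lambda=0$ would force $L_Z^\pm=0$. Both are excluded. Hence $0<\lambda<\infty$ and $L^\pm_{\wt Y}=\tau L_Z^\pm(\lambda\,\cdot)$. By \eqref{scale} and Lemma \ref{cont},
\[
c_k^{-1}L_Y^\pm(\cdot/\beta_k)=(C_kc_k)^{-1}L^\pm_{\wt Y^k}\big(\cdot/(B_k\beta_k)\big)\to\tau^{-1}L^\pm_{\wt Y}(\cdot/\lambda)=L_Z^\pm ,
\]
which proves \eqref{claim}.

Let $(c,\beta)$ be any link, from $Y$ to $Y'$ say. Then $L_{Y'}^\pm=cL_Y^\pm(\beta\,\cdot)$. Applying \eqref{claim} to both $Y$ and $Y'$ gives $L_Z^\pm=cL_Z^\pm(\beta\,\cdot)$. As $Z$ was arbitrary, the functions of every member of $\KK$ are invariant under every link. In particular, the left side of \eqref{claim} equals $L_Y^\pm$ for each $k$. Thus $L_Y^\pm=L_Z^\pm$.
\end{proof}

It follows that all members of $\KK$ have the same two-sided tail $\lambar\not\equiv0$, and that $c\lambar(\beta x)=\lambar(x)$ for every link. By Lemmas \ref{link} and \ref{tail} we may fix a link with $c,\beta<1$. Define $\alpha>0$ by $c=\beta^\alpha$. Then
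\begin{equation}\label{power}
C^{-1}x^{-\alpha}\le\lambar(x)\le Cx^{-\alpha},\qquad x>0,
\end{equation}
for some $C$, and $\alpha<2$ because $\lambar$ is the tail of a L\'evy measure. Iterating the invariance and using \eqref{power}, we see that every link $(c',\beta')$ has $c'=(\beta')^\alpha$.

Let $Y\in\KK$ have Gaussian coefficient $\sigma_Y^2$, and take links $(c_k,\beta_k)$ from $Y$ with $c_k\to0$. Their endpoints have Gaussian coefficients $\sigma_Y^2\beta_k^{\alpha-2}$. These are bounded because $\KK$ is compact, so $\sigma_Y=0$.

In an asymmetrical scheme, $L^\pm$ determine $\Lambda$. The same holds in a modulus scheme when the common measure $W$ has no atoms. Indeed, $\Lambda$ then has no atoms, so the ranking is standard: $\kappa_u(\{q(u)\})=g(q(u))$ for some function $g$. This $g$ is the density of $W|_{(0,\infty)}$ with respect to the image of $W$ under $x\mapsto|x|$, and $g$ and $\lambar$ determine $\Lambda$. In these cases two members of $\KK$ can differ only by a drift. Their trimmed laws are equal, so the drifts agree. The remaining case is settled by Lemma \ref{atom} below.

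Thus $S_n\todr Y_1$, with the same law for all $Y\in\KK$. Every link $(c,\beta)$ now gives a relation $Y_c\eqdr\beta Y_1+a$. By Lemma \ref{link}, $Y$ is semistable, and it is stable if $t_n/t_{n+1}\to1$. \qed

\section{Extra Argument for Modulus Trimming with Atoms}

When $W$ has opposite atoms it need not determine $\Lambda$. However, the untrimmed law can be read off from $G$ near a distant atom. A similar effect was found for trimmed St.\ Petersburg sums in \cite{BGK}. We keep the link $(c,\beta)$ with $c,\beta<1$ fixed above.

\begin{lemma}\label{atom}
In a modulus scheme, suppose that $W(\{x_0\})>0$, and put $x_k=\beta^{-k}x_0$. For every $Y\in\KK$ and every continuous $\varphi$ with compact support,
\[
c^{-k(r+1)}\int\varphi(y-x_k)\,G(\rmd y)\to W(\{x_0\})\,E\varphi(Y_1).
\]
Consequently the law of $Y_1$ does not depend on $Y\in\KK$.
\end{lemma}

\begin{proof}
Put $\veps=1/(4r+8)$. Let $N_k$ be the number of jumps of $Y$ in $[0,1]$ with modulus greater than $\veps|x_k|$. It is Poisson with mean $c^k\lambar(\veps|x_0|)$, so $P(N_k\ge r+2)=O(c^{k(r+2)})$.

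Let $Z_k$ be $Y_1$ minus these jumps, so that $Z_k\to Y_1$ a.s. By \eqref{power}, $Z_k/|x_k|$ has mean $o(1)$ and variance $O(c^k)$. Hence $P(|Z_k|>|x_k|/2)=O(c^{k(r+2)})$, by \eqref{ben} with $\eta=1/4$. If $N_k\le r$ and $|Z_k|\le|x_k|/2$, then $|\tr Y_1|\le3|x_k|/4$, and so $\varphi(\tr Y_1-x_k)=0$ for large $k$.

On $\{N_k=r+1\}$ we have $\tr Y_1=J+Z_k$, where $J$ is the last in rank of the $r+1$ large jumps. The large jumps are independent of $Z_k$, and
\[
P(N_k=r+1,\ J\in\rmd y)=e^{-EN_k}\,W(\rmd y),\qquad|y|>\veps|x_k|.
\]
By Lemma \ref{same}, $W(\beta^{-k}\,\cdot)=c^{k(r+1)}W$. Therefore
\[
c^{-k(r+1)}E\varphi(\tr Y_1-x_k)=\int_{|y|>\veps|x_0|}E\varphi\big(\beta^{-k}(y-x_0)+Z_k\big)\,W(\rmd y)+o(1).
\]
The integrand is bounded. It tends to $E\varphi(Y_1)$ at $y=x_0$ and to $0$ elsewhere, so dominated convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

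\subsection{Perturbation of a lattice L\'evy measure}

Let $\omega_n=(1+|n|)^{-2}$. Let $\AAA$ be the space of real series $F=\sum_{n\in\Z}F_nz^n$, $|z|=1$, with $\|F\|=\sup_n|F_n|/\omega_n<\infty$. Since $\|FF'\|\le C\|F\|\|F'\|$, this is a Banach algebra in an equivalent norm. Its bounded subsets are relatively compact in $\ell^1$. Let $\AAA_+$ be the subalgebra of power series.

We treat two cases together:
\begin{enumerate}
\item[(P)] jumps in $\N$, the $r\ge0$ largest deleted; here $K=1$ and indices $n$ range over $\N\cup\{0\}$;
\item[(M)] jumps in $\Z\setminus\{0\}$, the $r\ge1$ largest in modulus deleted, with the standard ranking; here $K=2$ and indices range over $\Z$.
\end{enumerate}
Call an index \emph{inner} if $|n|\le K$ and \emph{outer} otherwise.

Describe a finite L\'evy measure $\Lambda$ by the numbers $u_k=\Lambda(\{j:|j|\ge k\})$ and by the proportion $p_k$ of its mass on $\{k,-k\}$ that lies at $k$. Put $\phi_k=p_kz^k+(1-p_k)z^{-k}$. Let $\phi(u)=\phi_k$ for $u_{k+1}\le u<u_k$, and $\phi(u)=1$ for $u\ge u_1$. Conditioning on the $(r+1)$st Poisson point shows that the trimmed compound Poisson variable has generating function
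\begin{equation}\label{gf}
f=\int_0^\infty\frac{u^r}{r!}e^{-u}\phi(u)\exp\Big(\int_u^\infty(\phi(v)-1)\,\rmd v\Big)\rmd u .
\end{equation}

We parametrise $\Lambda$ by a pair $(\vth,y)$. In case (P), $\vth=u_1\in\Theta:=(0,\infty)$. In case (M), $\vth=(u_1,u_2,p_1,p_2)$ lies in the convex set $\Theta=\{u_1>u_2>0,\ 0<p_1,p_2<1\}$. The parameter $y=(y_n)$ is a nonnegative summable sequence on the outer indices. It specifies the rest of $\Lambda$ through
\[
\frac{u_k^{r+1}}{(r+1)!}=\sum_{|n|\ge k}y_n,\qquad p_k=\frac{y_k}{y_k+y_{-k}}\qquad(k>K),
\]
with $y_{-k}=0$ in case (P), and $p_k$ arbitrary if the denominator vanishes. We require $m:=u_{K+1}<u_K$. Different pairs give different measures, and
\begin{equation}\label{yz}
\int_0^m\frac{u^r}{r!}\phi(u)\,\rmd u=\sum_n y_nz^n=:y(z).
\end{equation}
Write $f(\vth,y)$ for \eqref{gf}.

When $y=0$, the function $\vth\mapsto f(\vth,0)\in\AAA$ is smooth. For the corresponding $\phi$, put
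\[
\EE_\vth=\exp\int_0^\infty(\phi(v)-1)\,\rmd v,\qquad
H(v)=\int_0^v\frac{u^{r-1}}{(r-1)!}\exp\Big(-\int_0^u\phi\Big)\rmd u,
\]
with $H\equiv1$ if $r=0$. Then $\EE_\vth$ is invertible in $\AAA$, and in $\AAA_+$ in case (P). By \eqref{cf} and Fubini's theorem, a variation $\delta\phi$ changes $f$ to first order by $\EE_\vth\int\delta\phi(v)H(v)\,\rmd v$. So the functions $D_j=\EE_\vth^{-1}\partial f(\vth,0)/\partial\vth_j$ are as follows. In case (P), $D_1=(z-1)H(u_1)$. In case (M),
\begin{equation}\label{Dj}
\begin{aligned}
D_1&=(\phi_1-1)H(u_1),& D_2&=(\phi_2-\phi_1)H(u_2),\\
D_3&=(z-z^{-1})\int_{u_2}^{u_1}H(v)\,\rmd v,\quad& D_4&=(z^2-z^{-2})\int_0^{u_2}H(v)\,\rmd v .
\end{aligned}
\end{equation}

Let $\eta=(\xi,\mu)$, where $\xi$ has the dimension of $\vth$ and $\mu\in\R$. For a real sequence $y$ on the outer indices define
\[
J_\vth(\eta,y)=\sum_j\xi_jD_j-\mu\phi_K+y(z).
\]
The dimension of $\eta$ equals the number of inner indices, namely $2$ in case (P) and $5$ in case (M). Separating inner and outer coefficients, we have
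\begin{equation}\label{block}
J_\vth(\eta,y)=(M_\vth\eta,\ y+N_\vth\eta),
\end{equation}
where $M_\vth$ is a square matrix and $|(N_\vth\eta)_n|\le C|\eta|\omega_n$, locally uniformly in $\vth$.

Let $Q=\{(\eta,y):|\eta|\le1,\ |y_n|\le\omega_n\}$. With the $\ell^1$ topology on $y$, this is a compact convex set. Write $\omega$ for the sequence $(\omega_n)$ on the outer indices. For small $\veps>0$ and $(\eta,y)\in Q$, define $R_\veps=R_\veps(\vth,\eta,y)$ by
\begin{equation}\label{Rdef}
J_\vth(\eta,y)+R_\veps=\frac{f(\vth+\veps\xi,\veps(\omega+y))-f(\vth,\veps\omega)}{\veps\,\EE_\vth}+(y(1)-\mu)\phi_K .
\end{equation}

\begin{lemma}\label{expand}
Let $\vth$ range over a compact subset of $\Theta$. Then $\|R_\veps\|\to0$ as $\veps\dto0$, uniformly in $\vth$ and $(\eta,y)\in Q$. For fixed $\veps$, $R_\veps$ is continuous with values in $\ell^1$. If $J_\vth(\eta,y)+R_\veps=h$ and $h(1)=0$, then $\mu=y(1)$ and
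\begin{equation}\label{solve}
f(\vth+\veps\xi,\veps(\omega+y))=f(\vth,\veps\omega)+\veps\,\EE_\vth h .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $0\le y_n\le2\veps\omega_n$, so that $m=O(\veps^{1/(r+1)})$. The integrands in \eqref{gf} for $(\vth,y)$ and $(\vth,0)$ agree for $u\ge m$. Hence
\begin{equation}\label{diff}
f(\vth,y)-f(\vth,0)=\EE_\vth e^{-m\phi_K}\int_0^m\frac{u^r}{r!}\Big[\phi(u)e^{\int_u^m\phi}-\phi_Ke^{(m-u)\phi_K}\Big]\rmd u ,
\end{equation}
where $\phi$ belongs to $(\vth,y)$. Expand the first exponential in the bracket. By \eqref{yz}, the term of order $0$ contributes $y(z)$. The term of order $j\ge1$ contributes
\[
\frac1{j!}\int_{0<u<v_1,\dots,v_j<m}\frac{u^r}{r!}\,\phi(u)\phi(v_1)\cdots\phi(v_j)\,\rmd u\,\rmd v_1\cdots\rmd v_j .
\]
A monomial $z^kz^{k_1}\cdots z^{k_j}$ in the product has $|k_i|\le|k|$. So it contributes to $z^n$ only if $|k|\ge|n|/(j+1)$. Fix the $v_i$ and the $k_i$, which fixes $k$, and integrate over $u$ first. By \eqref{yz} the result is at most $y_k\le2\veps(j+1)^2\omega_n$. The term of order $j$ therefore has norm at most $2\veps(j+1)^2m^j/j!$, and these bounds sum to $O(\veps m)$.

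The second part of the integral in \eqref{diff} is $y(1)\phi_K+O(\veps m)$. Thus, in $\AAA$,
\[
f(\vth,y)=f(\vth,0)+\EE_\vth\big(y(z)-y(1)\phi_K\big)+O(\veps m).
\]
Apply this to both terms of the difference in \eqref{Rdef}, and use the smoothness in $\vth$ of $f(\vth,0)$, $\EE_\vth$ and $\phi_K$. This gives $\|R_\veps\|\to0$ uniformly.

Each atom of $\Lambda$, and its total mass, depend continuously on $(\vth,y)$. Hence $\Lambda$ is continuous in total variation. By coupling the Poisson processes, so is the trimmed law. This proves the continuity of $R_\veps$. Finally, evaluating \eqref{Rdef} at $z=1$ gives $h(1)=y(1)-\mu$, and \eqref{solve} follows.
\end{proof}

\subsection{Asymmetrical trimming}

\begin{lemma}\label{open}
In case {\rm(P)}, fix $r\ge0$ and $\lambda>0$. For all small $\veps$, every $F\in\AAA_+$ with $F(1)=1$ that is sufficiently close to $f(\lambda,\veps\omega)$ has the form $f(\vth,y)$.
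\end{lemma}

\begin{proof}
The constant term of $D_1$ is $-\lambda^r/r!$, and $\phi_K=z$. So $M_\lambda$ is invertible. By \eqref{block}, $J_\lambda^{-1}$ is bounded both for the weighted supremum norms and for the $\ell^1$ norms. Hence there is $\delta>0$ such that, for small $\veps$ and all $h\in\AAA_+$ with $\|h\|\le\delta$, the map
\[
(\eta,y)\mapsto J_\lambda^{-1}\big(h-R_\veps(\lambda,\eta,y)\big)
\]
sends $Q$ continuously into itself. By Schauder's theorem it has a fixed point. Take $h=(F-f(\lambda,\veps\omega))/(\veps\,\EE_\lambda)$ and use \eqref{solve}.
\end{proof}

\begin{lemma}\label{zero}
In case {\rm(P)} with $r\ge1$, if $\lambda$ is large and then $\veps$ is small, $f(\lambda,\veps\omega)$ has a zero in $0<|z|<1$.
\end{lemma}

\begin{proof}
The function $f(\lambda,0)$ is the generating function of $(N-r)^+$, where $N$ is Poisson with mean $\lambda$. Its value at $z=w/\lambda$, multiplied by $e^\lambda\lambda^{-r}$, is
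\[
\lambda^{-r}\sum_{j=0}^r\frac{\lambda^j}{j!}+\sum_{j\ge1}\frac{w^j}{(r+j)!}\ \longrightarrow\ \sum_{j\ge0}\frac{w^j}{(r+j)!}=\frac1{(r-1)!}\int_0^1e^{wt}(1-t)^{r-1}\rmd t
\]
as $\lambda\to\infty$, uniformly in $w$. The limit is entire of exponential type, and it is of exact order $1/|w|$ as $w\to-\infty$. So it is not of the form $e^{a+bw}$, and by Hadamard's theorem it has a zero. By Hurwitz's theorem, $f(\lambda,0)$ has a zero in the open unit disc for large $\lambda$. The same then holds for $f(\lambda,\veps\omega)$, which converges to $f(\lambda,0)$ uniformly on the disc. The zero is not at the origin, since the trimmed variable vanishes with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for asymmetrical trimming]
By reflection we may assume $r\ge1$. Let $f=f(\lambda,\veps\omega)$ satisfy the conclusions of Lemmas \ref{open} and \ref{zero}, and let $\zeta$ be its zero. Let $g$ be a function supplied by Lemma \ref{open} with $s$ in place of $r$. Put $\chi(z)=z-\zeta$ if $\zeta$ is real, and $\chi(z)=(z-\zeta)(z-\bar\zeta)$ otherwise. For real $\tau$ define
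\[
\rho_\tau(z)=1+\tau\,\frac{z-1}{\chi(z)},\qquad f_\tau(z)=\rho_\tau(z)f(z),\qquad g_\tau(z)=\frac{g(z)}{\rho_\tau(1/z)} .
\]
The $n$th coefficient of $f(z)/(z-\zeta)$ is $\sum_{k>n}f_k\zeta^{k-n-1}=O(\omega_n)$. Repeating this with $\bar\zeta$ if necessary shows that $f/\chi\in\AAA_+$. The function $(z^{-1}-1)/\chi(1/z)$ is analytic in $|z|<1/|\zeta|$, so it also belongs to $\AAA_+$. Hence $f_\tau\to f$ and $g_\tau\to g$ in $\AAA_+$ as $\tau\to0$. Also $f_\tau(1)=g_\tau(1)=1$.

By Lemma \ref{open}, for small $\tau$ the functions $f_\tau$ and $g_\tau$ are the $r$-trimmed and $s$-trimmed generating functions of L\'evy measures $\Lambda_\tau^+$ and $\Lambda_\tau^-$ on $\N$, each of which charges $1$. Let $Y^\tau$ be compound Poisson, with positive jumps governed by $\Lambda_\tau^+$ and the sizes of its negative jumps by $\Lambda_\tau^-$. Then
\[
Ez^{{}^{(r,s)}Y^\tau_1}=f_\tau(z)g_\tau(1/z)=f(z)g(1/z),\qquad|z|=1,
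\]
which does not depend on $\tau$. The $f_\tau$ are distinct, so the $\Lambda_\tau^+$ are distinct.
\end{proof}

Thus, for asymmetrical trimming, a continuum of infinitely divisible laws share one trimmed law.

\subsection{Modulus trimming}

Here the positive and negative jumps do not give separate factors. We show instead that the map $\Lambda\mapsto f$ changes orientation.

\begin{lemma}\label{sign}
In case {\rm(M)}, $\det M_\vth$ takes both signs on $\Theta$.
\end{lemma}

\begin{proof}
The expressions \eqref{Dj} are continuous up to $p_1=0$, $p_2=1$, so it suffices to find both signs there. Write $u_2=a$ and $u_1=a+b$. Then $\phi_2=z^2$, $\phi_1=z^{-1}$, and
\[
H(a)=\frac{a^r}{r!}\Big(1-\frac{ra}{r+1}z^2+O(z^4)\Big),\qquad
\int_0^aH=\frac{a^{r+1}}{(r+1)!}\Big(1-\frac{ra}{r+2}z^2+O(z^4)\Big).
\]
The rows of $M_\vth$ are indexed by $-2,\dots,2$. Expand the determinant along the column $-\phi_2=-z^2$. Then add $ra/(r+2)$ times row $-2$ to row $0$, and $ra/(r+1)$ times row $-1$ to row $1$. The columns $D_4$ and $D_2$ now have one nonzero entry each. So, up to a fixed sign and a positive factor, $\det M_\vth$ equals
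\[
\Delta=P_0(D_3)P_1(D_1)-P_1(D_3)P_0(D_1),
\]
where $P_0(F)=F_0+\frac{ra}{r+2}F_{-2}$ and $P_1(F)=F_1+\frac{ra}{r+1}F_{-1}$.

Fix $\rho>0$, take $b=2\rho^3a$, and let $a\to\infty$. With $p(u)=(a+u)^{r-1}/(r-1)!$ we have
\[
H(a+b)=H(a)+e^{-az^2}\!\int_0^bp(u)e^{-u/z}\rmd u,\qquad
\int_a^{a+b}\!H=bH(a)+e^{-az^2}\!\int_0^b(b-u)p(u)e^{-u/z}\rmd u .
\]
For a polynomial $P$, a primitive of $P(u)e^{-u/z}$ is $-e^{-u/z}\sum_{j\ge0}z^{j+1}P^{(j)}(u)$. Put $\psi(z)=-z^2-2\rho^3/z$, $g_1(z)=z-1$ and $g_3(z)=z^3-z$. Then, uniformly on $|z|=\rho$,
\[
D_j(z)=p(b)e^{a\psi(z)}\big(g_j(z)+O(1/a)\big)+O\big(a^{r+1}e^{a\rho^2}\big),\qquad j=1,3.
\]

On this circle,
\[
{\rm Re}\,\psi(\rho e^{\rmi\theta})=\rho^2\Big(\tfrac32-2\big(\cos\theta+\tfrac12\big)^2\Big).
\]
The maximum $3\rho^2/2$ is attained only at $w=\rho e^{2\pi\rmi/3}$ and at $\bar w$, and both maxima are nondegenerate. Moreover $\psi'(w)=0$ and $\psi''(w)=-6$. The $D_j$ are analytic on $\mathbb C\setminus\{0\}$, so their coefficients can be computed by Cauchy's formula on $|z|=\rho$. Laplace's method gives, for fixed $n$,
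\[
(D_j)_n={\rm Re}\big(C_a\,g_j(w)w^{-n}\big)+o(|C_a|).
\]
Here the complex number $C_a$ does not depend on $j$ or $n$, and $|C_a|$ is of exact order $a^{r-3/2}e^{3a\rho^2/2}$.

For complex numbers $\alpha,\alpha',x,x'$ one has
\[
{\rm Re}(\alpha x){\rm Re}(\alpha'x')-{\rm Re}(\alpha x'){\rm Re}(\alpha'x)=-{\rm Im}(\alpha\overline{\alpha'})\,{\rm Im}(x\overline{x'}).
\]
Use this with $\alpha=C_ag_3(w)$, $\alpha'=C_ag_1(w)$, $x=w^2$ and $x'=w$. Since $g_3=(z^2+z)g_1$,
\[
\frac{(r+1)(r+2)}{r^2a^2|C_a|^2}\,\Delta\ \longrightarrow\ -|w-1|^2\,{\rm Im}(w^2+w)\,{\rm Im}(w^2\bar w)=\tfrac34|w-1|^2\rho^4(\rho-1).
\]
The choices $\rho=1/2$ and $\rho=2$ give opposite signs.
\end{proof}

We use the following properties of the Leray--Schauder degree \cite[Chapter 2]{Deim}. It is defined for compact perturbations of the identity having no zero on the boundary of a bounded open set. It is invariant under compact homotopies with no boundary zeros. For an invertible linear map of the form \eqref{block}, on a neighbourhood of $0$, it equals ${\rm sign}\det M_\vth$.

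\begin{proof}[Proof of Theorem \ref{T2} for modulus trimming]
By Lemma \ref{sign} there is a segment $\vth(t)$, $0\le t\le1$, in $\Theta$ with $\det M_{\vth(0)}\det M_{\vth(1)}<0$. Choose $\delta\in(0,1]$ so that $|(N_{\vth(t)}\eta)_n|\le\omega_n/2$ whenever $|\eta|\le\delta$. Identify $\ell^1(\Z)$ with the space of pairs $(\eta,y)$, and let
\[
\Omega=\{(\eta,y):|\eta|<\delta,\ \|y\|_1<2\|\omega\|_1\}.
\]
Let $y^\circ$ be obtained from $y$ by replacing each $y_n$ with the nearest point of $[-\omega_n,\omega_n]$. On $\overline\Omega$ define
\[
\Phi_{t,\tau}(\eta,y)=J_{\vth(t)}(\eta,y)+\tau R_\veps(\vth(t),\eta,y^\circ),\qquad 0\le t,\tau\le1 .
\]
By Lemma \ref{expand}, $\Phi_{t,\tau}-{\rm Id}$ is jointly continuous in $\ell^1$, and its range is bounded in $\AAA$. So it is a compact homotopy.

Take $\veps$ so small that $\|R_\veps\|\le1/2$. By \eqref{block}, any zero of $\Phi_{t,\tau}$ has $|y_n|\le\omega_n$ for all $n$. Hence $y=y^\circ$ at any zero, and a zero on $\partial\Omega$ has $|\eta|=\delta$. For $t\in\{0,1\}$, $|M_{\vth(t)}\eta|$ is bounded away from $0$ on $|\eta|=\delta$. So, after decreasing $\veps$, neither $\Phi_{0,\tau}$ nor $\Phi_{1,\tau}$ has a zero on $\partial\Omega$. The degrees of $\Phi_{0,1}$ and $\Phi_{1,1}$ are therefore the signs of $\det M_{\vth(0)}$ and $\det M_{\vth(1)}$, and these differ.

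It follows that some $\Phi_{t,1}$ has a zero $(\eta,y)$ on $\partial\Omega$. Write $\vth=\vth(t)$. Lemma \ref{expand} with $h=0$ gives $\mu=y(1)$ and
\[
f(\vth+\veps\xi,\veps(\omega+y))=f(\vth,\veps\omega).
\]
Since $(\xi,y(1))=\eta\ne0$, the two sides belong to different L\'evy measures. Both measures charge $1$ and $-1$, by the definition of $\Theta$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $Y,Y'$ be as in Theorem \ref{T2}, with L\'evy measures $\Lambda,\Lambda'$ of total mass at most $\lambda$. Let $G$ be their common trimmed law, which is nondegenerate by Lemma \ref{normal}. Let $\Lambda_n$ be the restriction to $\{|j|\le n\}$ of $\Lambda$ for even $n$, and of $\Lambda'$ for odd $n$. Starting from $b_0=1$, choose $b_n>0$ with
\[
2nb_n\le2^{-n}b_{n-1}\min(1,t_n).
\]
Let $\Pi_n$ be the image of $t_n^{-1}\Lambda_n\otimes{\rm Uniform}(0,1)$ under $(j,U)\mapsto b_nj(1+U/n^2)$, and put $\Pi=\sum_{n\ge1}\Pi_n$. Then $\int|x|\,\Pi_n(\rmd x)\le\lambda2^{-n}b_{n-1}$. So $\Pi$ is the L\'evy measure of a process $X$ that equals the sum of its jumps. It is absolutely continuous, and $\pibar^\pm(0+)=\infty$.

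Consider the jumps of $X$ during $[0,t_n]$.
\begin{itemize}
\item The expected number coming from the $\Pi_m$ with $m<n$ is at most $\lambda t_n\sum_{m<n}t_m^{-1}$. This tends to $0$ because $t_m/t_{m+1}\to\infty$.
\item Those coming from the $\Pi_m$ with $m>n$ are each smaller than $b_n$ in modulus. The sum of their moduli has expectation at most $\lambda t_n2^{-n}b_n=o(b_n)$.
\item Those coming from $\Pi_n$, divided by $b_n$, can be coupled with the jumps of $Y$ or $Y'$ during $[0,1]$, according to the parity of $n$. With probability tending to $1$ the two collections agree up to the factors $1+U/n^2$. These factors preserve the order of distinct integer moduli, and they order ties uniformly at random.
\end{itemize}
Consequently the law of $\tr X_{t_n}/b_n$ converges to $G$. On the other hand, $X_{t_n}/b_n$ converges in distribution to $Y_1$ along even $n$ and to $Y_1'$ along odd $n$, and these laws differ.

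Suppose some other centering and norming gave $X_{t_n}$ a nondegenerate limit. By convergence of types, $Y_1'\eqdr\beta Y_1+a$ for some $\beta>0$ and $a\in\R$. Both variables have support $\Z$, so $\beta=1$. Then $\Lambda=\Lambda'$, a contradiction. \qed

\begin{remark}
The sequence $(t_n)$ enters the proof of Theorem \ref{T1} only through Lemma \ref{link}. So the theorem also holds for $t_n\uparrow\infty$ with $t_{n+1}/t_n$ bounded.

The counterexample carries over to the i.i.d.\ setting of \cite{Kesten}. Let $n_{k+1}/n_k\to\infty$, and let $b_k$ increase so fast that $kn_kb_{k-1}=o(b_k)$. Define $\Pi_k$ as above with $t_k=n_k$. Give the summands the law $\sum_{k\ge k_0}\Pi_k$, with $k_0$ large and the remaining mass placed at $0$. Among $n_k$ summands, the blocks with index above $k$ are absent with probability tending to $1$. Those with index below $k$ contribute $o(b_k)$, and block $k$ is asymptotically Poisson. Hence the lightly trimmed sums converge along $(n_k)$, while the full sums do not.
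\end{remark}

\end{document}
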